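# The completely positive rank of continuous trace algebras, and its collapse under stabilization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter proved that the completely positive rank and the homogeneous rank of a continuous trace C\*-algebra equal the dimension of its spectrum, provided the irreducible representations have locally bounded dimension. We compute both ranks for every separable continuous trace algebra with finite-dimensional spectrum. They agree, but they can be much smaller than the dimension of the spectrum. We also show that both ranks are at most 1 for stable nuclear algebras, at most 3 for nuclear $\mathcal Z$-stable algebras, and exactly 2 for unital Kirchberg algebras. In particular they differ from the decomposition rank, which answers a question of Kirchberg and Winter.

## 1. Introduction

All C\*-algebras whose ranks we consider are separable and nonzero. An *approximating net* for $A$ consists of completely positive contractive (c.p.c.) maps $A\xrightarrow{\psi}F\xrightarrow{\varphi}A$, with $F$ finite-dimensional and $\varphi\psi\to\mathrm{id}_A$ pointwise in norm. We suppress the index of the net.

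The map $\varphi$ has *strict order at most $n$* if, among any $n+2$ orthogonal minimal projections of $F$, two have orthogonal images. Each of the following ranks is the least $n$ for which an approximating net of the stated kind exists.

- **Completely positive rank**, $\operatorname{cpr}A$ [W1]: $\varphi$ has strict order at most $n$.
- **Homogeneous rank**, $\operatorname{hr}A$ [W2]: in addition, $\varphi$ is *piecewise homogeneous*, that is, of order zero on each matrix summand.
- **Decomposition rank**, $\operatorname{dr}A$ [KW]: $F$ is a direct sum of $n+1$ ideals on each of which $\varphi$ has order zero.

Thus $\operatorname{cpr}\le\operatorname{hr}\le\operatorname{dr}$.

### Previous results

1. Winter proved that $\operatorname{hr}A\le\dim\hat A$ for continuous trace algebras. He obtained $\operatorname{cpr}A=\operatorname{hr}A=\dim\hat A$ when the irreducible representations have locally bounded dimension [W2, 4.2.1, 4.2.5], and called this hypothesis "possibly unnecessary".
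2. Winter proved that $\operatorname{cpr}A=\operatorname{hr}A$ for simple unital $A$ [W2, 3.2.5]. Kirchberg and Winter state that this holds whenever $A$ has no irreducible representation of dimension at most $\operatorname{cpr}A+1$ [KW, 3.2(i)].
3. Decomposition rank is invariant under stabilization, equals $\dim\hat A$ for continuous trace algebras, and is finite only for quasidiagonal algebras [KW]. For subhomogeneous algebras it equals $\max_k\dim\operatorname{Prim}_kA$, where $\operatorname{Prim}_kA$ is the space of $k$-dimensional irreducible representations [W3, 1.6].

Whether the three ranks can differ is raised in [KW, 3.2(i)], and I know of no earlier answer.

For nuclear $A$, the *nuclear dimension* of $A\otimes\mathcal O_\infty$ is at most one [BGSW], and the preprint [OAI] gives the same bound for $A\otimes\mathcal Z$. These results do not bound $\operatorname{cpr}$, because nuclear dimension does not require $\varphi$ to be contractive. We do not use them.

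### New results

Let $A$ have continuous trace and spectrum $X$. Let $X_r$ be the closed set of irreducible representations of dimension at most $r$, and put $X_{\rm fin}=\bigcup_rX_r$. We set $\dim\emptyset=-1$.

**Definition.** Let $\delta(A)\in\{0,1,\dots,\infty\}$ be the least $n$ with the following property. For every compact $K\subset X$, every $r$, and every open cover $\mathcal W$ of $K$, there are

- a finite family $\mathcal U$ of relatively open subsets of $K$, each contained in a member of $\mathcal W$, and
- a relatively open set $V\subset K\setminus X_r$,

such that
$$1\le \sum_{U\in\mathcal U}1_U+2\cdot 1_V\le n+1\quad\text{on }K.\tag{1}$$

This is covering dimension with one extra set $V$. That set may be large, but it counts twice and must avoid the small representations.

**Theorem A.** *Let $A$ have continuous trace and spectrum $X$.*

1. *We have $\delta(A)\le\operatorname{cpr}A$. If $\dim X<\infty$, then*
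$$\operatorname{cpr}A=\operatorname{hr}A=\delta(A).$$
2. *We have $\dim X_{\rm fin}\le\delta(A)\le\min\{\dim X,\ \dim X_{\rm fin}+2\}$.*
3. *For each $k\ge0$ there is an example with $\dim X_{\rm fin}=k$, $\dim X=2k+2$ and $\delta(A)=k+2$.*

Under Winter's hypothesis $X_{\rm fin}=X$, so Theorem A contains his continuous trace theorem. His hypothesis cannot simply be dropped: for $d\ge1$, the algebra $C([0,1]^d)\otimes\mathcal K$ has $\operatorname{cpr}=\operatorname{hr}=1$.

**Theorem B.** *Let $A$ be any C\*-algebra with $\operatorname{cpr}A=n<\infty$.*

1. *If $A$ has no irreducible representation of dimension $s$ with $2\le s\le(n+1)/2$, then $\operatorname{hr}A=n$. In particular, this holds whenever $n\le2$.*
2. *In all cases $\operatorname{hr}A\le2n+1$.*

**Theorem C.** *For every nuclear C\*-algebra $A$,*
$$\operatorname{hr}(A\otimes\mathcal K)\le1,\qquad \operatorname{hr}(A\otimes\mathcal O_\infty)\le2,\qquad \operatorname{hr}(A\otimes\mathcal Z)\le3 .$$
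*If $A$ is also unital, then $\operatorname{cpr}(A\otimes\mathcal O_\infty)=\operatorname{hr}(A\otimes\mathcal O_\infty)=2$.*

Since $\operatorname{cpr}=0$ characterizes AF algebras [W1], Theorem C determines both ranks for all stable nuclear algebras. The algebras $C([0,1]^a)\oplus\big(C([0,1]^b)\otimes\mathcal K\big)$ realize every pair $(\operatorname{hr},\operatorname{dr})=(a,b)$ with $1\le a\le b\le\infty$. Moreover $\operatorname{cpr}\mathcal O_2=2$, so finite completely positive rank does not imply quasidiagonality.

The upper bounds use Gram matrices built from triangle-free expanders, an idea from Alon's work on orthonormal labelings [Al]. The tensor product construction in Section 4 is inspired by Alon and Szegedy [AS] and uses Mermin's pentagram [Me].

## 2. Preliminaries

A finite indexed family $(h_i)$ of positive elements defines a graph: distinct $i,j$ are *adjacent* if $h_ih_j\ne0$. For a family of vectors, adjacent means non-orthogonal. We write $h_S=\sum_{i\in S}h_i$ and $\operatorname{her}(h)=\overline{hAh}$.

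Let $\varphi:F=\bigoplus_{i\in I}M_{r_i}\to A$ be completely positive, with restrictions $\varphi_i$, and put $h_i=\varphi(1_i)$. Call $i$ *exceptional* if $\varphi_i$ is not of order zero. The *weight* of $i$ is $r_i$ if $i$ is exceptional, and $1$ otherwise. The next lemma reformulates [W1, 3.14] and [W2, 1.1.6].

**Lemma 2.1.** *The map $\varphi$ has strict order at most $n$ if and only if every clique of $(h_i)$ has total weight at most $n+1$.*

*Proof.* Take orthogonal minimal projections with pairwise non-orthogonal images. Their summands form a clique, and the number of projections in each summand is at most its weight. This proves one direction.

Conversely, given a clique, choose in each of its summands as many orthogonal minimal projections as its weight. For two of these, $e\neq e'$, the function $u\mapsto\varphi(ueu^*)\varphi(ue'u^*)$ is real analytic on the connected unitary group of $F$. If $e,e'$ lie in different summands $i,j$, its Haar average is a positive multiple of $h_ih_j\ne0$. If they lie in the same summand, it is not identically zero because that summand is exceptional. Hence one $u$ makes all these functions nonzero. ∎

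We use the following known facts.

**(P1)** C.p.c. order zero maps from finite-dimensional algebras lift along quotient maps [KW, 2.4]. They are characterized among c.p.c. maps by $\varphi(x)\varphi(y)=\varphi(xy)\varphi(1)$. On a matrix algebra they satisfy $\|\varphi(x)\|=\|\varphi(1)\|\|x\|$.

Lifting from $\prod B_k/\bigoplus B_k$ gives the usual stability statement. For fixed $F$, a c.p.c. map $F\to B$ that nearly satisfies this identity on contractions is near a c.p.c. order zero map $F\to B$, with tolerances independent of $B$.

**(P2)** Along an approximating net, for each $a\in A$,
$$\varphi(\psi(a)y)-a\varphi(y)\to0,\qquad \varphi(y\psi(a))-\varphi(y)a\to0,$$
uniformly over contractions $y\in F$ [KW, 3.6]. In particular $\varphi(1)a\to a$, and $[h_S,a]\to0$ uniformly in $S\subset I$.

**(P3)** Every nuclear C\*-algebra has an approximating net in which $\varphi=\sum_{k=1}^mt_k\varphi^{(k)}$ is a convex combination of c.p.c. order zero maps [HKW, 1.4].

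**(P4)** The rank $\operatorname{cpr}$ does not increase on passing to quotients [W1] or ideals [W2, 2.2].

When constructing approximations it suffices to obtain $\|\varphi\|\le1+\varepsilon$, since we can then rescale.

## 3. A normal form, and Theorem B

**Lemma 3.1.** *If $\operatorname{cpr}A\le n$, then $A$ has an approximating net of strict order at most $n$ such that:*

1. *for every exceptional $i$, the component $\psi_i$ is an irreducible representation;*
2. *for exceptional $i$ there are c.p.c. order zero maps $\varphi_i':M_{r_i}\to\operatorname{her}(h_i)$ with $\max_i\|\varphi_i-\varphi_i'\|\to0$.*

*Proof.* Fix a finite set $\mathcal F$ of contractions and $\varepsilon>0$. For $s\le n+1$, the c.p.c. maps $A\to M_s$ form a compact space in the point-norm topology.

For each \*-homomorphism $\pi:A\to M_s$, choose a finite set of contractions $\mathcal F_\pi\supset\mathcal F$ whose image is $\varepsilon$-dense in the unit ball of $\pi(A)$. Let $O_\pi$ be the open set of c.p.c. maps at distance less than $\varepsilon$ from $\pi$ on $\mathcal F_\pi$. Finitely many of these sets, indexed by $\pi\in\Pi$, cover all these \*-homomorphisms.

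For a finite set $\mathcal G$ of self-adjoint elements, put
$$\Delta(\rho)=\sum_{a\in\mathcal G}\big(\rho(a^2)-\rho(a)^2\big)\ge0.$$
A c.p.c. map for which this vanishes for every $\mathcal G$ is a \*-homomorphism. By compactness, there are $\mathcal G$ and $\gamma>0$ such that every c.p.c. map $\rho:A\to M_s$ with $s\le n+1$ and $\|\Delta(\rho)\|\le\gamma$ lies in some $O_\pi$, $\pi\in\Pi$.

*Cutting down.* Take an approximating net of strict order at most $n$. The Schwarz inequality gives
$$0\le\varphi(\Delta(\psi))\le\Delta(\varphi\psi)\to0 .$$
For $p=\chi_{[0,\gamma]}(\Delta(\psi))$ we therefore have $\varphi(1-p)\to0$. Since $\|\varphi((1-p)y)\|^2\le\|\varphi(1-p)\|\|y\|^2$, the triples $(pFp,\ p\psi(\cdot)p,\ \varphi|_{pFp})$ again form an approximating net of strict order at most $n$.

This operation leaves a summand unchanged if $\|\Delta(\psi_i)\|\le\gamma$, and makes it smaller otherwise. Order zero summands remain of order zero. Exceptional summands have size at most $n+1$, by Lemma 2.1. After $n+1$ repetitions, every remaining exceptional summand therefore has $\psi_i\in O_{\pi_i}$ for some $\pi_i\in\Pi$.

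*Splitting into blocks.* For exceptional $i$, replace $\psi_i$ by $\pi_i$. Decompose $\pi_i$ into irreducible representations and a null part, and restrict $\varphi_i$ to the direct sum of the irreducible blocks. This changes $\varphi\psi$ by at most $\varepsilon$ on $\mathcal F$. It does not increase the strict order, because minimal projections of the blocks are minimal in $F$. We have obtained (1).

For (2), consider a block of $\pi_i$ with unit $q$, and contractions $x,y$ in that block. Choose $a\in\mathcal F_{\pi_i}$ with $\|q\pi_i(a)-y\|\le\varepsilon$. With $\psi$ denoting the map before the replacement,
$$\|x\psi(a)-xy\|\le2\varepsilon,\qquad\|\psi(a)q-y\|\le2\varepsilon.$$
Apply (P2) to the finite set $\bigcup_{\pi\in\Pi}\mathcal F_\pi$. Far along the net, for all blocks at once,
$$\|\varphi(xy)-\varphi(x)a\|\le3\varepsilon,\qquad\|\varphi(y)-a\varphi(q)\|\le3\varepsilon .$$
Hence $\|\varphi(xy)\varphi(q)-\varphi(x)\varphi(y)\|\le6\varepsilon$. The blocks have size at most $n+1$, so (P1), applied in $\operatorname{her}(\varphi(q))$, gives (2) as $\varepsilon\to0$. ∎

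**Proof of Theorem B.** Use the net of Lemma 3.1, and let $S$ be the set of exceptional summands.

(1) Each $i\in S$ has $r_i\ge2$, and $\psi_i$ is irreducible. Hence $r_i>(n+1)/2$. By Lemma 2.1 the elements $h_i$, $i\in S$, are pairwise orthogonal. Replacing all the corresponding $\varphi_i$ by $\varphi_i'$ thus changes $\varphi$ by at most $\max_i\|\varphi_i-\varphi_i'\|\to0$. The new map is piecewise homogeneous, and its graph is a subgraph of the old one. So $\operatorname{hr}A\le n$.

(2) Let $J$ be the intersection of the kernels of the irreducible representations of dimension at most $n+1$. By (1) we may assume that there are some. The quotient $Q=A/J$ is subhomogeneous. Each $\operatorname{Prim}_kQ$ is the spectrum of a homogeneous ideal in a quotient of $A$, so it has dimension at most $n$ by (P4) and [W2, 4.2.5]. By [W3, 1.6], $\operatorname{dr}Q\le n$.

Given a finite set $\mathcal F\subset A$ and $\varepsilon>0$, choose c.p.c. maps $Q\xrightarrow{\alpha}\bigoplus_{j=0}^nF_j'\xrightarrow{\beta}Q$ that approximate the image of $\mathcal F$ within $\varepsilon$, with $\beta$ of order zero on each $F'_j$. Lift these $n+1$ maps to c.p.c. order zero maps into $A$, and call their sum $\tilde\beta$.

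Put $g=h_S$. By (P2), $g$ is asymptotically central and $ga-\varphi(1_S\psi(a))\to0$ for each $a\in A$. In particular $ga\to0$ for $a\in J$. Replace the summands in $S$ by the pair of maps
$$a\mapsto\alpha(a+J),\qquad x\mapsto g^{1/2}\tilde\beta(x)g^{1/2}.$$
The resulting error on $\mathcal F$ is at most $\varepsilon+o(1)$. Since $(\tilde\beta(1)-1)_+\in J$, we have $g^{1/2}\tilde\beta(1)g^{1/2}\le g+o(1)$. So the whole map into $A$ has norm at most $1+o(1)$.

By (P1), a perturbation of size $o(1)$ makes this map of order zero on each $F_j'$. It is then piecewise homogeneous. A clique contains at most $n+1$ old summands and at most $n+1$ new ones. Hence $\operatorname{hr}A\le2n+1$. ∎

## 4. Sparse partitions, and Theorem C

Call a projection $e$ in a C\*-algebra $D$ *$c$-sparse* if the following holds. For all $m\geq1$ and $\varepsilon>0$ there is a finite family $(h_i)_{i\in I}$ in $D_+$, with no clique of size $c+1$, and a partition of $I$ into *classes* $I_1,\dots,I_m$ such that
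$$\|h_{I_k}-e\|\le\varepsilon\qquad(k=1,\dots,m).$$
The point is that $c$ does not depend on $m$.

**Lemma 4.1.** *For all $m$ and $\lambda>0$ there is a triangle-free regular graph on a set $\Omega=\Omega_1\sqcup\dots\sqcup\Omega_m$, with parts of a common size $M$, whose normalized adjacency matrix $W$ satisfies $\|W-E\|\le\lambda$. Here $E$ is the projection onto the constant vectors.*

*Proof.* For a prime $p>3$, take the Cayley graph of $\mathbb F_p^2$ with generating set $\{(t,t^3):t\ne0\}$. If $a+b+c=0$ with $a,b,c\neq0$, then $a^3+b^3+c^3=3abc\ne0$. So there are no triangles.

The nontrivial normalized eigenvalues are $(p-1)^{-1}\sum_{t\neq0}e^{2\pi i(ut+vt^3)/p}$ for $(u,v)\ne0$. By Weil's bound their moduli are at most $(2\sqrt p+1)/(p-1)$. Take $p$ large and replace each vertex by $m$ non-adjacent copies. This adds only zero eigenvalues and creates no triangle. ∎

Inner products are linear in the second variable.

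**Lemma 4.2.** *Let $(u_t)_{t\in T}$ be a finite family in a Hilbert space $H$, with $\sum_tu_tu_t^*=1_H$ and $\|u_t\|^2\le\nu$. Let $(\xi_t)_{t\in T}$ be unit vectors in another Hilbert space, no two orthogonal. For every $m$ there are a graph as in Lemma 4.1, a finite-dimensional Hilbert space $L$, and vectors $z_{t\alpha}\in L$ $(t\in T,\ \alpha\in\Omega)$ such that the vectors*
$$v_{t\alpha}=M^{-1/2}u_t\oplus(\xi_t\otimes z_{t\alpha})$$
*have the following properties.*

1. *If $v_{t\alpha}$ and $v_{s\beta}$ are adjacent, then $t\ne s$, $\langle u_t,u_s\rangle\ne0$, and $\alpha,\beta$ are adjacent. In particular, the family is triangle-free.*
2. *The Gram matrix of $(\xi_t\otimes z_{t\alpha})$ has norm at most $3m\nu$.*
3. *For each $k$, the sum $\sum_{t\in T,\,\alpha\in\Omega_k}v_{t\alpha}v_{t\alpha}^*$ is within $2\sqrt{3m\nu}+3m\nu$ of $1_H\oplus0$.*

*Proof.* Define a Hermitian block matrix $Z$, with blocks of size $|\Omega|$, by
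$$Z_{tt}=m\|u_t\|^2(1-E)+m\nu1,\qquad Z_{ts}=m\frac{\langle u_t,u_s\rangle}{\langle\xi_t,\xi_s\rangle}(W-E)\quad(t\ne s).$$
The diagonal blocks lie between $m\nu1$ and $2m\nu1$. Choose $\lambda$ so small that the off-diagonal parts of both $Z$ and $(\langle\xi_t,\xi_s\rangle Z_{ts})_{t,s}$ have norm at most $m\nu$. Then $Z\ge0$, so $Z$ is the Gram matrix of some vectors $z_{t\alpha}$, and (2) holds.

The first components of the $v_{t\alpha}$ have Gram blocks $m\langle u_t,u_s\rangle E$. So the Gram matrix of the $v_{t\alpha}$ has diagonal blocks $m(\|u_t\|^2+\nu)1$ and off-diagonal blocks $m\langle u_t,u_s\rangle W$. This gives (1).

The sum in (3) is $(R_0+R_1)(R_0+R_1)^*$, where the columns of $R_0$ and $R_1$ are the first and second components. We have $R_0R_0^*=1_H\oplus0$ and $\|R_1\|^2\le3m\nu$, which gives (3). ∎

**Proposition 4.3.**

- (a) *A rank-one projection is 2-sparse in $\mathcal K$, and the families can be chosen in finite matrix corners.*
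- (b) *The unit of $\mathcal O_\infty$ is 3-sparse.*
- (c) *The unit of $\mathcal Z$ is 4-sparse.*

Only part (a) is needed for Theorem A.

*Proof of (a).* Apply Lemma 4.2 with $H=\mathbb C$, $T=\{1,\dots,N\}$ and $u_t=N^{-1/2}$, where $N$ is large compared with $m$. Any pairwise non-orthogonal unit vectors $\xi_t$ will do. Put $v_{t\alpha}v_{t\alpha}^*$ in class $k$ when $\alpha\in\Omega_k$.

*Proof of (b).* Let $H$ be the subspace of $\mathbb C^{\mathbb Z/N}$ with coordinate sum zero. Let $\zeta_c\in H$ be the normalized projection of the basis vector $e_c$. These vectors are pairwise non-orthogonal. For each two-element subset $t=\{a,b\}$ of $\mathbb Z/N$, ordered arbitrarily, put
$$u_t=(e_a-e_b)/\sqrt N,\qquad \xi_t=\zeta_{a+b}.$$
Then $\sum_tu_tu_t^*=1_H$ and $\|u_t\|^2=2/N$. Also
$$\langle\zeta_c,u_t\rangle\ne0\iff c\in t.\tag{2}$$

Apply Lemma 4.2 to these data, obtaining $M$ and $z_{t\alpha}$. Apply it again as in (a), with the $N$ vectors $\zeta_c$ as the $\xi$'s, obtaining $M'$ and $z'_{c\alpha}$. We may use one space $L$ for both.

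Using isometries with orthogonal ranges, choose linear maps $s_j:H\to\mathcal O_\infty$ $(j\in\mathbb Z/4)$ and $w_0,w_1:L\to\mathcal O_\infty$ with
$$s_i(x)^*s_j(y)=\delta_{ij}\langle x,y\rangle1,\qquad w_i(x)^*w_j(y)=\delta_{ij}\langle x,y\rangle1 .$$
The elements $p_j=\sum_ts_j(u_t)s_j(u_t)^*$ are orthogonal projections. Put $p_\infty=1-\sum_jp_j$, and define five families:
$$y^j_{t\alpha}=M^{-1/2}s_j(u_t)+s_{j+1}(\xi_t)w_0(z_{t\alpha})\qquad(j\in\mathbb Z/4),$$
$$y^\infty_{c\alpha}=(M'N)^{-1/2}p_\infty+s_1(\zeta_c)w_1(z'_{c\alpha})p_\infty .$$
We use the elements $yy^*$, with classes determined by $\alpha$. By the computation in Lemma 4.2(3), the contribution of family $j$ to each class differs from $p_j$ by $O(\sqrt{m/N})$. So for large $N$ each class sum is close to $1$.

Within one family, $y^*y'$ is the corresponding inner product from Lemma 4.2, multiplied by $1$ or $p_\infty$. So each family is triangle-free. Moreover, adjacent members of a family use different vectors $\zeta_c$. For family $\infty$ this is immediate from Lemma 4.2(1). For the others, their index pairs share exactly one element and so have different sums.

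Edges between different families occur only for the ordered pairs $(j,j+1)$ and $(\infty,1)$. Such an edge requires $\langle\zeta_c,u_t\rangle\ne0$, where $\zeta_c$ comes from the first family and $u_t$ from the second.

These five pairs form a triangle-free graph. A 4-clique would therefore consist of two members from each family of one such pair. This gives $c\neq c'$ and $t\ne t'$ with $c,c'\in t\cap t'$, by (2). That is impossible for two-element sets.

*Proof of (c).* We may assume $m\ge5$, since classes can be discarded.

*Step 1: five bases.* Consider the following five commuting sets of Pauli operators on $(\mathbb C^2)^{\otimes3}$ [Me]:
$$\{X_1,X_2,X_3,X_1X_2X_3\},\quad\{X_1,Y_2,Y_3,X_1Y_2Y_3\},\quad\{Y_1,X_2,Y_3,Y_1X_2Y_3\},$$
$$\{Y_1,Y_2,X_3,Y_1Y_2X_3\},\quad\{X_1X_2X_3,\ X_1Y_2Y_3,\ Y_1X_2Y_3,\ Y_1Y_2X_3\}.$$
The products over these sets are $1,1,1,1,-1$, and every operator occurs in exactly two sets. Choose a joint orthonormal eigenbasis for each set.

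One cannot pick pairwise non-orthogonal vectors, one from each basis. Such vectors would have equal eigenvalues on shared operators, and multiplying all the eigenvalues would give $1=-1$.

*Step 2: many bases.* We claim that for all $l\ge5$ and $N\ge0$ there are a power of two $p\geq2$, orthonormal bases $B_1,\dots,B_l$ of $\mathbb C^p$, and pairwise non-orthogonal unit vectors $\xi_1,\dots,\xi_N\in\mathbb C^p$, such that the combined family has no 5-clique containing at most two of the $\xi_t$.

There are $l+N$ labels. Take one tensor factor $\mathbb C^8$ for each set of five labels containing at most two $\xi$-labels. In that factor:

- Assign the bases of Step 1 to the five labels.
- For each $\xi$-label among the five, pick a vector from its basis. If there are two such labels, pick non-orthogonal vectors.
- Give all other basis labels the standard basis. Give all other $\xi$-labels one common unit vector, non-orthogonal to those just picked.

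Now take tensor products. A 5-clique has five distinct labels. If at most two are $\xi$-labels, the corresponding factor contradicts Step 1. This proves the claim.

*Step 3: odd dimension.* Apply Step 2 with $l=m$ and $N$ large, and carry out (a) with these $\xi_t$. The vectors $v_{t\alpha}$ lie in $\mathbb C\oplus(\mathbb C^p\otimes L)$, whose dimension $q$ is odd. Add the projections $bb^*\otimes1_L$, $b\in B_k$, to class $k$. Each class sum is now close to $1\in M_q$.

A clique contains at most two of the $v_{t\alpha}$, and these have distinct $t$. Also, $v_{t\alpha}v_{t\alpha}^*$ can be adjacent to $bb^*\otimes1_L$ only if $\langle b,\xi_t\rangle\ne0$. By Step 2 there is no 5-clique.

*Step 4: a dimension drop algebra.* Use Step 3 to obtain a family $(h_i)$ in $M_q$, with $q$ odd and with $2m$ classes $I_1,\dots,I_{2m}$. Use Step 2 again, with $N=0$, to obtain bases $B_k$ $(k\le m)$ and $B'_i$ $(i\in I_{m+1}\cup\dots\cup I_{2m})$ of some $\mathbb C^p$, with no 5-clique. Since $p$ and $q$ are coprime, the algebra
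$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q):f(0)\in M_p\otimes1,\ f(1)\in1\otimes M_q\}$$
embeds unitally in $\mathcal Z$ [RW, §3].

Take a partition of unity $f_0,f_1,f_2$ on $[0,1]$ with $f_0(0)=f_2(1)=1$ and $f_0f_2=0$. Let class $k$ consist of
$$f_0\,(bb^*\otimes1)\ \ (b\in B_k),\qquad f_1\,(bb^*\otimes h_i)\ \ (i\in I_{m+k},\ b\in B'_i),\qquad f_2\,(1\otimes h_i)\ \ (i\in I_k).$$
These elements lie in $Z_{p,q}$, and each class sum is close to $1$.

A clique omits either the third kind of element or the first. If it omits the third, its vectors $b$ form a clique. If it omits the first, its indices $i$ are distinct and form a clique. In both cases its size is at most four. ∎

The next proof is an operator analogue of the triangle counting behind Rosenfeld's theorem on almost orthogonal vectors [Ro].

**Proposition 4.4.** *A unital C\*-algebra with $\operatorname{cpr}A\le1$ has a tracial state.*

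*Proof.* By Theorem B there is a piecewise homogeneous approximating net with $(h_j)$ triangle-free. Put $g=\varphi(1)$, so that $g\to1$. Choose $h=h_i$ of maximal norm $\mu$. Since $hh_jh_kh=0$ whenever $i,j,k$ are distinct,
$$hg^2h=h^2gh+h(g-h)h^2+\sum_{j\ne i}hh_j^2h .$$
We have $\sum_jh_j^2\le\mu g$, so each of the three terms has norm at most $\mu^3$. The left side has norm at least $(1-o(1))\mu^2$. Hence eventually $\mu\ge1/4$, and (P1) gives $\|y\|\le4\|\varphi_i(y)\|$ for all $y\in M_{r_i}$.

For self-adjoint $a$, the positive elements $\psi(a^2)-\psi(a)^2$ and $1-\psi(1)$ have images under $\varphi$ tending to zero. Their $i$-th components therefore tend to zero in norm. So the maps $\psi_i$ are asymptotically unital and multiplicative. Any weak\* cluster point of $\operatorname{tr}\circ\psi_i$ is a tracial state. ∎

**Proof of Theorem C.** Let $(D,e,c)$ be $(\mathcal K,e_{11},2)$, $(\mathcal O_\infty,1,3)$ or $(\mathcal Z,1,4)$. Every finite subset of $A\otimes D$ lies approximately in $B\otimes e$, under some identification $A\otimes D\cong B\otimes D$ with $B$ nuclear. For $\mathcal K$, take $B=A\otimes M_j$. In the other cases take $B=A\otimes D^{\otimes j}$ and use $D\cong D^{\otimes\infty}$ [TW].

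Approximate the relevant finite set of contractions in $B$ within $\varepsilon$ by $(F,\psi,\sum_{k=1}^mt_k\varphi^{(k)})$, as in (P3). Choose $(h_i)_{i\in I}$ for $m$ and $\varepsilon$ by Proposition 4.3. Define
$$\Phi:\bigoplus_{i\in I}F\to B\otimes D,\qquad\Phi((x_i))=\sum_{k=1}^m\sum_{i\in I_k}t_k\varphi^{(k)}(x_i)\otimes h_i .\tag{3}$$
Let every component of $\Psi:B\otimes D\to\bigoplus_IF$ be $\psi\otimes\omega$, where $\omega$ is a state with $\omega(e)=1$. Then $\|\Phi\|\le1+\varepsilon$, and $\|\Phi\Psi(b\otimes e)-b\otimes e\|\le2\varepsilon$ on the chosen set.

The map $\Phi$ has order zero on each copy of $F$. A clique of its summands therefore uses each $i$ at most once, and the indices used form a clique of $(h_i)$. By Lemma 2.1, $\operatorname{hr}(A\otimes D)\le c-1$.

If $A$ is unital, then $A\otimes\mathcal O_\infty$ has no tracial state. Proposition 4.4 gives $\operatorname{cpr}(A\otimes\mathcal O_\infty)\ge2$. ∎

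## 5. Continuous trace algebras: proof of Theorem A

We write $a(x)\in\mathcal K(H_x)$ for the image of $a$ at $x\in X$, and $A|_Z$ for the quotient over a closed set $Z$. We use the standard structure of continuous trace algebras (see [W2, §4.1]). The algebra $A$ is a $C_b(X)$-module, the functions $x\mapsto\|a(x)\|$ lie in $C_0(X)$, and $A$ is locally stably isomorphic to a commutative algebra. Near each point, some element of $A$ is a rank-one projection.

### 5.1. The lower bound $\delta(A)\le\operatorname{cpr}A$

Let $n=\operatorname{cpr}A<\infty$, and let $K,r,\mathcal W$ be given. By (P4) we may assume $X=K$. Fix a metric $d$ on $X$. Choose $\rho>0$ so that every set of diameter at most $2\rho$ lies in a member of $\mathcal W$.

Dividing a strictly positive element by its norm function gives $c\in A_+$ with $\|c(x)\|=1$ for all $x$. Put
$$a_x=(1-d(x,\cdot)/\rho)_+\,c .$$
The set $\{a_x:x\in X\}$ is norm compact.

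**Almost central elements are almost scalar.** This phenomenon is due to Akemann and Pedersen [AP]; we prove the form we need. Choose a finite partition of unity $(\chi_l)$ on $X$ and elements $p_l\in A$ that are rank-one projections on $\operatorname{supp}\chi_l$. Define a positive map $\omega:A\to C(X)$ by
$$\omega(z)(x)=\sum_l\chi_l(x)\operatorname{Tr}\big(p_l(x)z(x)\big).$$
At each $x$ this is a state on the fibre.

Let $z$ run through a bounded asymptotically central net, and let $a,b\in A$. Uniformly on $\operatorname{supp}\chi_l$,
$$z\,ap_lb=a\,p_lzp_l\,b+o(1)=\operatorname{Tr}(p_lz)\,ap_lb+o(1).$$
The elements $ap_lb$ span a dense subspace of $A|_{\operatorname{supp}\chi_l}$. Hence $zc-\omega(z)c\to0$.

**Choice of approximation.** By [W2, 4.2.4] there is $R=R(n,r)$ such that a family of positive matrices of size at most $r$, with no clique of size $n+2$, has at most $R$ nonzero members. Put
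$$\tau=\min\Big\{\frac1{6n+14},\frac1{4R}\Big\},\qquad\eta=\frac{\tau^2}4 .$$
Take the net of Lemma 3.1, and write $f_i=\omega(h_i)$ and $f_S=\omega(h_S)$. By (P2) and the preceding paragraph, we can fix one approximation such that, for all $S\subset I$, $i\in I$ and $x\in X$,
$$\|h_Sc-f_Sc\|\le\eta,\qquad f_I\ge\tfrac12,\qquad\|\varphi_i\psi_i(a_x)-a_xh_i\|\le\eta.\tag{4}$$
The first inequality gives $\|h_Sh_{S'}c-f_Sf_{S'}c\|\le2\eta<\tau^2$. Consequently
$$h_Sh_{S'}=0\quad\Longrightarrow\quad\min\{f_S(x),f_{S'}(x)\}<\tau\ \text{ for all }x.\tag{5}$$
Define an open cover of $X$ by
$$U_i=\{x:f_i(x)>\tau\},\qquad V=\{x:\max_if_i(x)<2\tau\}.$$

**The set $V$ avoids $X_r$.** At $x\in X_r$, at most $R$ of the $h_i(x)$ are nonzero. So some $f_i(x)\ge1/(2R)\ge2\tau$.

**The bound (1) holds.** By (5), the set $C=\{i:x\in U_i\}$ is a clique, so $|C|\le n+1$.

Suppose that $x\in V$. Let $T$ be the set of indices outside $C$ that are adjacent to all of $C$. For each $i\in C$, (5) shows that the indices $j\ne i$ not adjacent to $i$ contribute less than $\tau$ to $f_I(x)$. Each $i\in C$ itself contributes less than $2\tau$. Hence
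$$f_T(x)\ge\tfrac12-3(n+1)\tau\ge4\tau .$$
Every $f_j(x)$ is less than $2\tau$, so there is $S\subset T$ with $\tau\le f_S(x)<3\tau$. Then $f_{T\setminus S}(x)>\tau$, and (5) shows that $T$ contains an edge. This edge and $C$ together form a clique. Thus $|C|+2\le n+1$.

**The sets $U_i$ are small.** Let $x\in U_i$. By (4),
$$\|\psi_i(a_x)\|\ge\|c(x)h_i(x)\|-\eta\ge\tau-2\eta\ge\tau/2 .$$
If $i$ is exceptional, then $\psi_i$ is evaluation at a point $y$, which does not depend on $x$. The estimate gives $d(x,y)<\rho$.

If $i$ is not exceptional, let $x'\in U_i$. Apply (P1) to the order zero map $\varphi_i(\cdot)(x')$. Since $\|h_i(x')\|\ge f_i(x')>\tau$, we obtain
$$\|a_x(x')\|\ge\|h_i(x')\|\,\|\psi_i(a_x)\|-\eta\ge\tau^2/2-\eta>0 ,$$
so $d(x,x')<\rho$.

In both cases $\operatorname{diam}U_i\le2\rho$. This proves $\delta(A)\le n$. ∎

### 5.2. The upper bound $\operatorname{hr}A\le\delta(A)$ when $\dim X<\infty$

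In this subsection $d=\dim X$. Fix a strictly positive $e\in A$ and $t>0$, and put
$$b_0=(e-3t)_+,\qquad B=\operatorname{her}(b_0),\qquad K=\{x:\|e(x)\|\ge t\}.$$
The set $K$ is compact. Elements of $B$ vanish outside $K$, so $B$ is a $C(K)$-module. By local stable triviality and compactness, the ranks of $(e(x)-t)_+$ are bounded by some integer $\ell$.

**Lemma 5.1.** *Let $N\ge1$ and $r=(N+1)\ell+d$. Let $f\in C(K)_+$ have closed support disjoint from $X_r$, and put $b=fb_0$. Then there is a \*-homomorphism*
$$\theta:\operatorname{her}(b)\otimes M_{N+1}\to A,\qquad\theta(a\otimes e_{00})=a,$$
*whose image lies in the ideal generated by $b$.*

*Proof.* Let $g:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,2t]$ and to $1$ on $[3t,\infty)$. Then $g(e)b=b$.

For $x_0\in\operatorname{supp}f$, choose $s\in(t,2t)$ outside the spectrum of $e(x_0)$. On a small compact neighbourhood $Z$ of $x_0$, the element $q=\chi_{(s,\infty)}(e)$ is a projection in $A|_Z$ of constant rank $\ell'\le\ell$, and $qg(e)=g(e)$.

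Since $\dim H_{x_0}>r$, we can lift matrix units from the fibre and shrink $Z$ to obtain a projection $q'\perp q$ in $A|_Z$ of rank $N\ell+d$. We can also identify the corner cut out by $q+q'$ with a matrix algebra over $C(Z)$ in which $q$ and $q'$ are constant.

Consider the set of $(y_1,\dots,y_N)\in A^N$ for which the $(N\ell+d)\times N\ell'$ matrix
$$(q'y_1q,\dots,q'y_Nq)$$
is injective at every point of $Z$. This set is open. It is also dense, for the following reason. The displayed expression defines a bounded linear surjection from $A^N$ onto the continuous matrix functions on $Z$. Any such function can be approximated by one whose image lies in a polyhedron of dimension at most $d$. The non-injective matrices form an algebraic set of real codimension at least $2(d+1)$, so a generic small translate of the polyhedron avoids them.

Cover $\operatorname{supp}f$ by finitely many such $Z$, and choose $(y_j)$ in all the corresponding open dense sets. Define the row
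$$T=\big((1-g(e))y_1b,\ \dots,\ (1-g(e))y_Nb\big).$$
Then $bT=0$. On each $Z$ we have $q'(1-g(e))=q'$ and $qb=b$. By compactness there are constants $\gamma,\Gamma>0$ such that
$$\gamma\,(1_N\otimes b^2)\le T^*T\le\Gamma\,(1_N\otimes b^2).$$
Thus $\operatorname{her}(T^*T)=M_N(\operatorname{her}(b))$.

Let $(v_1,\dots,v_N)$ be the partial isometry in the polar decomposition of $T$, taken over $A^{**}$. Let $v_0$ be the support projection of $b$. Then $v_i^*v_j=\delta_{ij}v_0$ and $v_j\operatorname{her}(b)\subset A$ for $0\le i,j\le N$. The map $\theta(a\otimes e_{ij})=v_iav_j^*$ has the required properties. ∎

Let $n=\delta(A)$. As $t\to0$ the algebras $B$ have dense union in $A$. It therefore suffices to approximate a finite set $\mathcal F$ of contractions in $B$. Fix $\varepsilon>0$ and make the following choices, in this order.

1. By (P3), choose an approximation $(F,\psi,\sum_{k=1}^mt_k\varphi^{(k)})$ of $B$ for $\mathcal F$ within $\varepsilon$.
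2. By Proposition 4.3(a), choose a triangle-free family $(h_i)_{i\in I}$ in some $M_{N+1}$ whose $m$ class sums are within $\varepsilon$ of $e_{00}$. Put $r=(N+1)\ell+d$.
3. For $x\in K$, the fibre $B(x)$ is a matrix algebra or zero. Choose a c.p.c. order zero lift $\lambda_x:B(x)\to B$ of its identity map. Let $\mathcal W$ consist of the open neighbourhoods
$$W_x=\{y\in K:\|\lambda_x(a(x))(y)-a(y)\|<\varepsilon\text{ for all }a\in\mathcal F\}.$$
4. Choose $\mathcal U$ and $V$ satisfying (1) for $K,r,\mathcal W$. Take a partition of unity $(g_U)_{U\in\mathcal U}$, $f$ on $K$, with $\operatorname{supp}g_U\subset U$ and $\operatorname{supp}f\subset V$.

As in [W1], we pass to a barycentric subdivision. For nonempty $\sigma\subset\mathcal U$, put
$$f_\sigma=|\sigma|\Big(\min_{U\in\sigma}g_U-\max_{U\notin\sigma}g_U\Big)_+ ,$$
where an empty maximum is $0$. Then $\sum_\sigma f_\sigma=1-f$. If $f_\sigma f_{\sigma'}\ne0$, one of $\sigma,\sigma'$ contains the other. By (1), $f_\sigma\ne0$ implies $|\sigma|\le n+1$, and $f_\sigma f\ne0$ implies $|\sigma|\le n-1$.

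So a clique of nonzero $f_\sigma$ has at most $n+1$ members. If none of its members is orthogonal to $f$, it has at most $n-1$. Choose $x_\sigma$ with $\operatorname{supp}f_\sigma\subset W_{x_\sigma}$.

Let $\theta$ be given by Lemma 5.1, and note that $fB\subset\operatorname{her}(fb_0)$. Define
$$\Psi(a)=(a(x_\sigma))_\sigma\oplus(\psi(a))_{i\in I},$$
$$\Phi\big((y_\sigma)\oplus(z_i)\big)=\sum_\sigma f_\sigma\lambda_{x_\sigma}(y_\sigma)+\sum_{k=1}^m\sum_{i\in I_k}\theta\big(t_kf\varphi^{(k)}(z_i)\otimes h_i\big).$$
Extend $\Psi$ to a c.p.c. map on $A$ by Arveson's theorem.

For $a\in\mathcal F$, the first sum in $\Phi\Psi(a)$ is within $\varepsilon$ of $(1-f)a$, and the second is within $2\varepsilon$ of $fa$. Similarly $\|\Phi(1)\|\le1+\varepsilon$. The map $\Phi$ is piecewise homogeneous.

As in (3), a clique contains at most two summands from the second sum. These vanish wherever $f$ does, and they can be nonzero only if $n\geq1$. A clique containing a nonzero one thus has size at most $(n-1)+2$. Every other clique has size at most $n+1$. Hence $\operatorname{hr}A\le n$, which completes the proof of Theorem A(1). ∎

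### 5.3. The bounds on $\delta(A)$

Taking $V=\emptyset$ gives $\delta(A)\le\dim X$.

If $K\subset X_r$ is compact, then $V$ must be empty, so $\dim K\le\delta(A)$. The countable sum theorem gives $\dim X_{\rm fin}\le\delta(A)$.

Finally, let $k=\dim X_{\rm fin}<\infty$, and let $K,r,\mathcal W$ be given. The compact set $K\cap X_r$ has a finite relatively open cover of multiplicity at most $k+1$ refining $\mathcal W$. Since $K$ is metrizable, this cover extends to an open family $\mathcal U$ in $K$ with the same two properties. With $V=K\setminus X_r$, the sum in (1) is at most $k+3$. This proves Theorem A(2). ∎

### 5.4. Sharpness

Let $X=[-1,1]^k\times[-1,1]^{k+2}$ with the maximum metric and coordinate projections $\pi_1,\pi_2$. Put $Y=[-1,1]^k\times\{0\}$ and
$$A=\{a\in C(X,\mathcal K):a(y)\in\mathbb Ce_{11}\text{ for all }y\in Y\}.$$
This algebra has continuous trace and spectrum $X$, and $X_r=Y$ for all $r\geq1$. So $\delta(A)\le k+2$.

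Suppose that $\delta(A)\le k+1$. Then there is an open cover $\mathcal U\cup\{V\}$ of $X$ such that $V\cap Y=\emptyset$ and the members of $\mathcal U$ have diameter less than $1/4$. Moreover $\mathcal U$ has multiplicity at most $k+2$ everywhere and at most $k$ on $V$.

Choose a continuous $u:X\to[0,1]$ that is $0$ off $V$ and $1$ off $\bigcup\mathcal U$. Then $\mathcal U$ covers $\Lambda=\{u\le1/2\}$ with multiplicity at most $k+2$, and covers $\Sigma=\{u=1/2\}$ with multiplicity at most $k$.

We use the following observation. Suppose that $\mathcal U$ covers a closed set $C$ with multiplicity at most $j$, and that $\pi:X\to\mathbb R^j$ is a coordinate projection. Then some continuous map $X\to\mathbb R^j$ within $1/2$ of $\pi$ has no zero on $C$. To see this, choose points $y_U$ within $1/4$ of $\pi(U)$ such that any $j$ or fewer are linearly independent. Combine them by a partition of unity on $C$, and extend the difference from $\pi$ by Tietze's theorem. If $j=0$, then $C$ is empty and there is nothing to prove.

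We obtain maps $g_1,g_2$ within $1/2$ of $\pi_1,\pi_2$, such that $g_1$ has no zero on $\Sigma$ and $g_2$ has no zero on $\Lambda$. Put
$$O=\{u<1/2\}\cap\operatorname{int}X,\qquad G_s=\big(g_1,\ (1-s)g_2+s\pi_2\big)\quad(0\le s\le1).$$
Each $G_s$ is within $1/2$ of the identity, so it has no zero on $\partial X$. It also has no zero on $\Sigma$, and $\partial O\subset\Sigma\cup\partial X$. Since $G_0$ has no zero in $\overline O\subset\Lambda$, homotopy invariance of the Brouwer degree gives $\deg(G_1,O,0)=0$.

On the other hand, all zeros of $G_1$ lie in $Y\cap\operatorname{int}X\subset O$. By excision,
$$\deg(G_1,O,0)=\deg(G_1,\operatorname{int}X,0)=1 .$$
This contradiction proves Theorem A(3). ∎

## 6. What remains open

Three questions are not settled here.

- Is $\operatorname{cpr}A=\operatorname{hr}A$ for every $A$? By Theorem B, a counterexample needs $n=\operatorname{cpr}A\ge3$ and an irreducible representation of dimension between $2$ and $(n+1)/2$.
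- Does the equality in Theorem A(1) hold for all infinite-dimensional spectra?
- Is the optimal bound for nuclear $\mathcal Z$-stable algebras $2$ or $3$?
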